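\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ot}{\otimes}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\proof}{\noindent{\bf Proof\ \ }}
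\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Irreducible Modules for Twisted Toroidal and\\ Extended Affine Lie Algebras with Arbitrary Cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent{\bf Abstract.}
Billig and Lau built irreducible vertex operator modules for twisted toroidal and extended affine Lie algebras, for special cocycles and at noncritical level. We determine how far their theorem extends when the cocycle and the nonzero level are arbitrary. The answer depends on a constant $3$-form $H$ attached to the cocycle. Modules with finite-dimensional weight spaces and central character $\chi\neq0$ exist exactly when $\chi$ is proportional to an integer vector and $\iota_\chi H=0$. Except for extended affine Lie algebras of nullity $2$, our vertex operators realize all the irreducible ones.

\bigskip
\noindent{\bf MSC:} 17B67, 17B69, 17B56.

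\noindent{\bf Keywords:} twisted toroidal Lie algebras, extended affine Lie algebras, vertex operators, cocycles.
\end{small}

\setcounter{section}{-1}
\section{Introduction}

An extended affine Lie algebra (EALA) whose centreless core is finitely generated over its centroid is assembled from a twisted multiloop algebra, a Lie algebra of divergence zero vector fields on an $(N+1)$-torus, and a $2$-cocycle $\tau$ \cite{ABFP,N}. Using all divergence zero vector fields gives an EALA $\fg_E(\sigma,\tau)$ of maximal type. Using all vector fields gives the full twisted toroidal Lie algebra $\fg_T(\sigma,\tau)$.

Building on the untwisted theory of \cite{B1,B2}, Billig and Lau constructed irreducible lowest energy modules for both algebras \cite[Thms.~4.1, 5.1]{BL}. They assume that $\tau$ is a combination of two standard cocycles $\tau_1,\tau_2$, and that the level is neither $0$ nor $-h^\vee$. The classification results of \cite{CLT,ESB,P} also stay within the standard cocycles, and the recent construction in \cite{PS} concerns subalgebras with fewer vector fields. There are other cocycles, however. Every constant $3$-form gives one \cite{BN}. These were set aside in \cite{B1} because they make the degree derivations $d_0,\ldots,d_N$ noncommuting.

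Here we allow every cocycle and every level $c\ne0$. Each $\tau$ has a normal form involving a constant $3$-form $H$, which is zero for the standard cocycles. Our results are as follows.
\begin{enumerate}
\item[(A)] There is an explicit associative algebra $\cQ$ and a Fock space $\FF$ such that, for every irreducible smooth $\cQ$-module $\Omega$, vertex operators make $\FF\ot\Omega$ an irreducible module of level $c$ (Theorems \ref{action} and \ref{irr}). This holds for every $\fg_T(\sigma,\tau)$. It holds for $\fg_E(\sigma,\tau)$ if $N\le2$ or $\iota_{d_0}H=0$, and Proposition \ref{sharp} shows that this restriction is necessary.
\item[(B)] Modules with finite-dimensional weight spaces and central character $\chi\neq0$ exist if and only if $\chi$ is proportional to an integer vector and $\iota_\chi H=0$ (Theorem \ref{HC}).
\item[(C)] Except for $\fg_E(\sigma,\tau)$ with $N=1$, all irreducible modules as in (B) come from (A) after a change of coordinates (Theorem \ref{HC}).
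\end{enumerate}
The modules of \cite{BL} are special cases of (A). In general the modules in (A) need not have a weight decomposition. The exception in (C) is real, because of the further modules found in \cite{CLT}. We do not treat level zero or EALAs that are not of maximal type.

The form $H$ changes Billig's vertex operators in two ways. It adds a term of Wess--Zumino type, which is a primitive of the transgression of $H$ to the loop space of the torus. It also makes the zero modes noncommutative, with commutators given by $\iota_{d_0}H$. The first effect is analogous to the twisting of chiral differential operators by closed $3$-forms \cite{GMS}. The second explains (B). To reach the critical level, we keep the Virasoro algebra as an independent ingredient, as is done in \cite{B1}.

Section 1 fixes notation and states the normal form. Sections 2 and 3 prove (A), Section 4 proves (B) and (C), and Section 5 discusses small nullity. The normal form is derived in the Appendix.

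\section{Twisted Toroidal Lie Algebras and their Cocycles}

Let $n=N+1\ge2$, $\Lambda=\Z^n$ and $\cR=\C[t_0^{\pm1},\ldots,t_N^{\pm1}]$. Let $V$ be the span of the vector fields $d_i=t_i\partial/\partial t_i$. Its dual $V^*$ has the basis $k_i=t_i^{-1}\dd t_i$. We identify $\br=(r_0,r)\in\C\times\C^N$ with $\sum r_ik_i$, and write $t^\br=t_0^{r_0}t^r$. The indices $a,b$ run from $1$ to $N$. Put
$$\cK=(\cR\ot V^*)/\dd\cR,\qquad \cD=\cR\ot V,\qquad \cS=V\oplus\cS',$$
where $\cS'$ is spanned by the $t^\br u$ with $\br\ne0$ and $\pr u\br=0$. The pairing $\pr{t^\br u}{t^\bs\omega}=\delta_{\br+\bs,0}\pr u\omega$ makes $\cK$ the graded dual of $\cS$.

Let $\fg$ be a finite-dimensional complex Lie algebra, simple or zero, with normalized invariant form $(\cdot|\cdot)$ and commuting automorphisms $\sigma_0,\ldots,\sigma_N$ of finite orders $m_0,\ldots,m_N$. For $\br\in\prod_i\frac1{m_i}\Z$, let $\fg_\br$ be the subspace on which each $\sigma_i$ acts by $e^{2\pi\sqrt{-1}\,r_i}$. The twisted multiloop algebra is $L(\fg;\sigma)=\bigoplus_\br t^\br\fg_\br$. This is the algebra of \cite{BL}, with $t_a^{m_a}$ renamed $t_a$. We set $\Gamma=\prod_{a}\frac1{m_a}\Z$.

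We treat two cases together, and write $\fG$ for either algebra:
\begin{align*}
\text{(T)}\qquad&\fg_T(\sigma,\tau)=L(\fg;\sigma)\oplus\cK\oplus\cD,\\
\text{(E)}\qquad&\fg_E(\sigma,\tau)=L(\fg;\sigma)\oplus\cK\oplus\cS.
\end{align*}
The space $\cK$ commutes with $L(\fg;\sigma)\oplus\cK$. The other brackets are
\begin{align*}
[t^\br g,t^\bs g']&=t^{\br+\bs}\big([g,g']+(g|g')\br\big),\\
[t^\br u,t^\bs g]&=\pr u\bs t^{\br+\bs}g,\\
[t^\br u,t^\bs\omega]&=t^{\br+\bs}\big(\pr u\bs\omega+\pr u\omega\br\big),\\
[t^\br u,t^\bs v]&=t^{\br+\bs}\big(\pr u\bs v-\pr v\br u\big)+\tau(t^\br u,t^\bs v),
\end{align*}
for $g,g'\in\fg$, $u,v\in V$ and $\omega\in V^*$.

In case (T), $\tau$ is any $\cK$-valued $2$-cocycle on $\cD$. In case (E), it is any {\em affine cocycle} on $\cS$ in the sense of \cite{N}. This means that $\tau$ has degree zero, that $\tau(V,\cS)=0$, and that $\pr Z{\tau(X,Y)}$ is alternating in $X,Y,Z$. The algebra $\fG$ does not change, up to isomorphism, if we add to $\tau$ a coboundary
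$$\delta\beta(X,Y)=X\cdot\beta(Y)-Y\cdot\beta(X)-\beta([X,Y]).$$
In such formulas $[X,Y]$ is the ordinary bracket of vector fields.

The standard cocycles, and the cocycle of a form $H\in\bigwedge^3V^*$, are
\begin{gather*}
\tau_1(t^\br u,t^\bs v)=\pr u\bs\pr v\br\,t^{\br+\bs}\bs,\qquad
\tau_2(t^\br u,t^\bs v)=\pr u\br\pr v\bs\,t^{\br+\bs}\bs,\\
\eta_H(t^\br u,t^\bs v)=t^{\br+\bs}H(u,v,\cdot).
\end{gather*}
On $\cS$, let $\eta_H^\circ$ agree with $\eta_H$ when $\br$, $\bs$ and $\br+\bs$ are all nonzero, and vanish otherwise. This is an affine cocycle. If $N=1$, then $\cS'$ has the basis $X_\br=t^\br(r_0d_1-r_1d_0)$, $\br\ne0$, with $[X_\br,X_\bs]=\det(\br,\bs)X_{\br+\bs}$. In that case there is also the affine cocycle
$$\tau_0(X_\br,X_\bs)=(1-\delta_{\br+\bs,0})\,t^{\br+\bs}\br .$$

\begin{proposition}\label{normal}
Up to a coboundary,
$$\tau=\begin{cases}\mu\tau_1+\nu\tau_2+\eta_H&\text{in case (T)},\\
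\mu\tau_1+\eta_H^\circ&\text{in case (E) with }N\ge2,\\
\mu\tau_1+\kappa\tau_0&\text{in case (E) with }N=1,\end{cases}$$
for some $\mu,\nu,\kappa\in\C$ and $H\in\bigwedge^3V^*$.
\end{proposition}

This is proved in the Appendix. From now on $\tau$ is in normal form. We set $\nu=0$ in case (E), and note that $H=0$ if $N=1$. We write
$$B(u,v)=H(u,v,d_0).$$
A change of coordinates in $GL_n(\Z)$ replaces $\sigma$ by another commuting family, preserves normal forms, and transforms $H$ as a $3$-form.

\section{Representations of Twisted Toroidal Lie Algebras}

Fix $c\ne0$. In Sections 2 and 3, until Proposition \ref{sharp}, we assume:
\begin{equation}\label{assume}
\text{in case (E) with } N\ge3,\quad B=0 .
\end{equation}
Put $\widehat H=2H$ in case (E) with $N=2$, and $\widehat H=H$ otherwise.

\subsection{The algebra $\cQ$}

Let $A,A'$ range over $\mathfrak{gl}_N$ in case (T), and over $\mathfrak{sl}_N$ in case (E). Let $\cU$ be the associative algebra generated by $L(j)$ and $A(j)$ for $j\in\Z$, and by $g(j)$ for $g\in\fg_{(j,r)}$. The generators are linear in $A$ and $g$, the $A(i)$ commute with the $g(j)$, and
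\begin{align*}
[L(i),L(j)]&=(i-j)L(i+j)+\tfrac{i^3-i}{12}\delta_{i+j,0}\,c_{\rm Vir},\\
[L(i),A(j)]&=-jA(i+j)-(i^2+i)\delta_{i+j,0}(\tfrac12-\nu c)\tr A,\\
[A(i),A'(j)]&=[A,A'](i+j)+i\delta_{i+j,0}\big((1-\mu c)\tr AA'-\nu c\tr A\tr A'\big),\\
[L(i),g(j)]&=-jg(i+j),\\
[g(i),g'(j)]&=[g,g'](i+j)+i\delta_{i+j,0}\,c\,(g|g').
\end{align*}
Here $c_{\rm Vir}=12c(\mu+\nu)-2N$ in case (T), and
$c_{\rm Vir}=12(1-\frac1N)+12\mu c(1+\frac1N)-2N$ in case (E). We write $E_{ab}$ for a matrix unit in case (T), and for its traceless part in case (E).

Let $\widetilde\cA$ be generated by the group algebra $\C[\Gamma]$, with basis $q^r$, and by $\partial_1,\ldots,\partial_N,y_0,\ldots,y_N$. The only nonzero commutators of generators are
$$[\partial_a,q^r]=r_aq^r,\qquad[y_a,y_b]=c\,\widehat H(d_a,d_b,d_0).$$
In case (E) with $N=1$ we also set $y_1=0$. Put $p_a=\partial_a+y_a$. In case (E) let $\cA=\widetilde\cA$. In case (T) let $\cA$ be the subalgebra generated by the $q^r$ and $p_a$.

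We define $\cQ\subseteq\cA\ot\cU$ as the subalgebra of degree zero for the $\Gamma/\Z^N$-grading in which $q^r$ has degree $-r$, the element $g(j)$ with $g\in\fg_{(j,r)}$ has degree $r$, and the other generators have degree $0$. Thus $\cQ$ is generated by these other generators, the $q^r$ with $r\in\Z^N$, and the products $q^rg(j)$. A module is {\em smooth} if each vector is killed by $L(j)$, $A(j)$ and $q^rg(j)$ for all large $j$.

\subsection{The standard vertex operators}

Let $\FF=\C[u_{aj},v_{aj}\mid 1\le a\le N,\ j\ge1]$, with degree operator $\deg$ for which $u_{aj}$ and $v_{aj}$ have degree $j$. For a smooth $\cQ$-module $\Omega$, we act on $\FF\ot\Omega$ using the series
\begin{align*}
x_a(z)&=\sum_{j\ge1}\Big(u_{aj}z^j-\frac{z^{-j}}j\frac\partial{\partial v_{aj}}\Big),\qquad
K(r,z)=q^r\exp\Big(\sum_ar_ax_a(z)\Big),\\
D_a(z)&=p_az^{-1}+\sum_{j\ge1}\Big(jv_{aj}z^{j-1}+z^{-j-1}\frac\partial{\partial u_{aj}}\Big).
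\end{align*}
The coefficients of all $x_a(z)$ and $K(r,z)$ commute with each other. A prime denotes $\partial/\partial z$. Put $\omega_{\rm Hyp}(z)=\sum_a{:}x_a'(z)D_a(z){:}$ and $L(z)=\sum L(j)z^{-j-2}$, and let $A(z)=\sum A(j)z^{-j-1}$ and $g(z)=\sum g(j)z^{-j-1}$. Define
\begin{align*}
F_a(r,z)&={:}D_a(z)K(r,z){:}+\sum_br_bE_{ba}(z)K(r,z),\\
F_0(r,z)&={:}\omega_{\rm Hyp}(z)K(r,z){:}\\
&\quad+\Big(L(z)+\sum_{a,b}r_ax_b'(z)E_{ab}(z)+(\mu c-1)\sum_ar_ax_a''(z)\Big)K(r,z).
\end{align*}
For $f=t_0^jt^r$ write $f[z]=z^jK(r,z)$, and extend linearly. Define a linear map $\rho$ by
\begin{equation}\label{rho}
\begin{aligned}
\rho(fk_0)&=c\Res z^{-1}f[z],\qquad \rho(fk_a)=c\Res f[z]x_a'(z),\\
\rho(fg)&=\Res f[z]g(z),\\
\rho(t_0^jt^rd_a)&=\Res z^jF_a(r,z)+\nu r_a\,\rho(t_0^jt^rk_0),\\
\rho(t_0^jt^rd_0)&=-\Res z^{j+1}F_0(r,z)+\big((\mu+\nu)(j+\tfrac12)+\epsilon\big)\rho(t_0^jt^rk_0),
\end{aligned}
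\end{equation}
where $\epsilon=0$ in case (T) and $\epsilon=(N-1+\mu c)/(2cN)$ in case (E). Let $\rho^0$ be given by the same formulas with $\partial_a$ in place of $p_a$.

\begin{theorem}[\cite{B1}, {\cite[Thms.~4.1, 4.2, 5.4]{B2}}]\label{billig}
Let $W$ be a smooth module for the generators $L(j),A(j)$, and let $\alpha\in\C^N$. Then $\rho^0$ is a representation on $\FF\ot q^\alpha\C[q_1^{\pm1},\ldots,q_N^{\pm1}]\ot W$ of $\cK\oplus\cD$ in case (T), and of $\cK\oplus\cS$ in case (E), for the cocycle $\mu\tau_1+\nu\tau_2$.
\end{theorem}

This is the case $\fg=0$ of the cited results; see also \cite[\S3.2]{BL} for the formulas with $\nu\ne0$. They are vertex algebra identities, so they hold for every smooth $W$. In case (E) we have shifted $d_0$ by a constant, which is harmless because $d_0$ does not occur in any bracket.

\subsection{Arbitrary cocycles}

Write $x=\sum_ax_a(z)d_a$. To a vector field $X=\sum_if_id_i$ we attach
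$$\xi^X=\sum_a\big(f_a[z]-zf_0[z]x_a'(z)\big)d_a,\qquad\bar\xi^X=\Res z^{-1}\xi^X,\qquad\tilde\xi^X=\xi^X-\bar\xi^X .$$
One can think of $\xi^X$ as the displacement of the loop $x$ under $X$. Set
\begin{equation}\label{WZ}
\theta_H(X)=c\Res\Big(H\big(x,\tfrac13\tilde\xi^X+\tfrac12\bar\xi^X,x'\big)+\tfrac12z^{-1}H\big(x,\tilde\xi^X,d_0\big)\Big).
\end{equation}
In case (T), and in case (E) with $N\ge3$, put $\theta=\theta_H$.

The other two cases use a degree zero map $\beta:\cS'\to\cK$. We specify it through the closed $2$-forms $\dd\beta(X)$, which determine it:
\begin{align*}
N=2:\quad&\dd\beta(X)=-\iota_XH,&\theta(X)&=\theta_{2H}(X)-\rho(\beta(X));\\
N=1:\quad&\dd\beta(X_\br)=-t^\br k_0\wedge k_1,&\theta(X_\br)&=\kappa c\Res z^{-1}x_1(z)t^\br[z]-\kappa\rho(\beta(X_\br)).
\end{align*}

\begin{theorem}\label{action}
Let $\Omega$ be a smooth $\cQ$-module. Then $\FF\ot\Omega$ is a $\fG$-module, where $L(\fg;\sigma)\oplus\cK$ acts by $\rho$ and
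$$X\mapsto\rho(X)+\theta(X)$$
for $X\in\cD$ in case (T) and $X\in\cS'$ in case (E). In case (E) the remaining elements act by $d_a\mapsto\partial_a$ and $d_0\mapsto y_0-L(0)-\deg$.
\end{theorem}

\proof
We first reduce to a special $\Omega$, using that the formulas are natural in $\Omega$. Since $\cA\ot\cU=\bigoplus_{r\in\Gamma/\Z^N}q^r\cQ$, the module $\Omega$ embeds in a smooth $\cA\ot\cU$-module $W$. This is a quotient of $\cA\ot W\subseteq\widetilde\cA\ot W$, where $\cU$ acts on the second factor. The algebra $\widetilde\cA$ acts faithfully on the tensor product $P$ of $\C[\Gamma]$ with the algebra generated by the $y_i$. Hence the module maps $\widetilde\cA\to P$ separate the vectors of $\FF\ot\widetilde\cA\ot W$. We may therefore take $\Omega=P\ot W$, and Theorem \ref{billig} applies to $\rho^0$.

Write $X\cdot$ for the commutator with $\rho^0(X)$. The operator $\rho^0(X)$ is affine in the fields $D_a(z)$ and $L(z)$, whose coefficients under the residue are $\xi_a^X$ and $-zf_0[z]$. Therefore
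\begin{equation}\label{move}
X\cdot K(r,z)=\pr{\xi^X}rK(r,z),\qquad X\cdot x=\tilde\xi^X,\qquad X\cdot g(z)=-\big(zf_0[z]g(z)\big)'.
\end{equation}
Integration by parts gives $X\cdot\rho(fg)=\rho(X(f)g)$. The relations of $\cU$ give
$$[\rho(f_1g),\rho(f_2g')]=\rho\big(f_1f_2[g,g']+(g|g')f_2\,\dd f_1\big).$$
So $\rho^0$ represents the whole twisted algebra with cocycle $\mu\tau_1+\nu\tau_2$. The Jacobi identity, applied to $K(r,z)$, shows that
\begin{equation}\label{flat}
X\cdot\xi^Y-Y\cdot\xi^X=\xi^{[X,Y]}.
\end{equation}

We have $\rho(X)=\rho^0(X)+\sum_ay_a\bar\xi_a^X$. Both this added term and $\theta(X)$ commute with $\rho(L(\fg;\sigma)\oplus\cK)$. In case (E), the relations involving $V$ hold because all our operators are homogeneous. It remains to check the brackets of two vector fields. Write $\xi=\xi^X$ and $\zeta=\xi^Y$. By (\ref{flat}), we must show that
\begin{equation}\label{need}
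\delta\theta(X,Y)+c\,\widehat H(\bar\xi,\bar\zeta,d_0)=\rho\big((\tau-\mu\tau_1-\nu\tau_2)(X,Y)\big).
\end{equation}

Again by (\ref{flat}), only the variations of $x$ and $x'$ contribute to $\delta\theta_H$. Integration by parts gives
\begin{align*}
\Res\big(H(x,\tilde\zeta,\tilde\xi')-H(x,\tilde\xi,\tilde\zeta')\big)&=\Res H(\tilde\xi,\tilde\zeta,x'),\\
\Res H(x,\bar\zeta,\tilde\xi')&=\Res H(\tilde\xi,\bar\zeta,x').
\end{align*}
Also $\Res H(\bar\xi,\bar\zeta,x')=0$. So the first term of (\ref{WZ}) contributes $c\Res H(\xi,\zeta,x')$. The second contributes $c\Res z^{-1}B(\tilde\xi,\tilde\zeta)$. Now $\xi^X$ differs from $\sum_if_i[z]d_i$ by a multiple of $z^{-1}d_0+x'$. Hence
$$\delta\theta_H(X,Y)+cB(\bar\xi,\bar\zeta)=c\Res H(\xi,\zeta,z^{-1}d_0+x')=\rho(\eta_H(X,Y)).$$
This is (\ref{need}) in case (T). It also settles case (E) with $N\ge3$. There $B=0$, so on $\cS'$ the cocycle $\eta_H-\eta_H^\circ$ takes values in the span of the $k_a$, and $\rho(k_a)=0$.

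In case (E) with $N=2$, we have $X\cdot\beta(Y)=\iota_X\dd\beta(Y)=\eta_H(X,Y)$. Applying $\dd$ shows that $\beta([X,Y])=\eta_H^\circ(X,Y)$. Thus $\eta_H^\circ=\eta_{2H}-\delta\beta$ on $\cS'$, and (\ref{need}) follows.

In case (E) with $N=1$, the same calculation gives
$$\tau_0(X_\br,X_\bs)=2t^{\br+\bs}\br-\delta\beta(X_\br,X_\bs).$$
Put $f=t^\br[z]$ and $h=t^\bs[z]$. By (\ref{move}), $X_\br\cdot x_1=zf'$ and $X_\br\cdot h-X_\bs\cdot f=\det(\br,\bs)fh$. So the coboundary of $X_\br\mapsto c\Res z^{-1}x_1f$ is $c\Res(f'h-h'f)=2\rho(t^{\br+\bs}\br)$. This proves (\ref{need}).
\qed

\section{Irreducibility}

\begin{theorem}\label{irr}
The $\fG$-submodules of $\FF\ot\Omega$ are exactly the spaces $\FF\ot\Omega'$, where $\Omega'$ is a $\cQ$-submodule of $\Omega$. In particular, $\FF\ot\Omega$ is irreducible if and only if $\Omega$ is. Every $\fG$-homomorphism $\FF\ot\Omega_1\to\FF\ot\Omega_2$ comes from a $\cQ$-homomorphism $\Omega_1\to\Omega_2$.
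\end{theorem}

\proof
Each $\FF\ot\Omega'$ is clearly a submodule. Conversely, let $\mathcal N$ be a submodule. It is stable under $\rho(\cK)$, and so under the coefficients of $x_a(z)$ and of $K(r,z)$ for $r\in\Z^N$. On a given vector, $\theta(X)$ is a finite sum of products of these coefficients. Hence $\mathcal N$ is stable under $\theta(X)$ and $\rho(X)$ separately.

For $j\ne0$, the operators $\rho(t_0^jk_a)$ and $\rho(t_0^jd_a)$ give multiplication and differentiation by all the variables of $\FF$. So $\mathcal N=\FF\ot\Omega'$ for a subspace $\Omega'$. This subspace is stable under the operators $\langle Z\rangle$, obtained by applying $\rho(Z)$ to $1\ot\Omega$ and then setting all variables of $\FF$ to zero. From (\ref{rho}),
\begin{equation}\label{vev}
\begin{gathered}
\langle t^rk_0\rangle=cq^r,\qquad\langle t^rk_a\rangle=0,\qquad\langle t_0^jt^rg\rangle=q^rg(j),\\
\langle t_0^jt^rd_a\rangle=q^r\Big(\delta_{j,0}(p_a+\nu cr_a)+\sum_br_bE_{ba}(j)\Big),\\
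\langle t_0^jt^rd_0\rangle=q^r\Big(-L(j)+\delta_{j,0}\,c\big(\tfrac{\mu+\nu}2+\epsilon\big)\Big).
\end{gathered}
\end{equation}
In case (T) these generate $\cQ$.

In case (E), take $r\ne0$ and $u=\sum u_ad_a$ with $\pr ur=0$. Comparing $t_0^jt^ru$ with $t_0^jt^{2r}u$ gives the operators $\sum u_ap_a$ and $\sum r_bu_aE_{ba}(j)$. For $N\ge2$ these span all $p_a$ and $A(j)$. For $N=1$ they are not needed, since $p_1=\partial_1$ and $\mathfrak{sl}_1=0$. Next, $t_0^jt_1(jd_1-d_0)$ gives $L(j)$, and the action of $V$ gives $\partial_a$ and $y_0$. So $\Omega'$ is a $\cQ$-submodule.

For the last assertion, apply this to the graph of a homomorphism in $\FF\ot(\Omega_1\oplus\Omega_2)$.
\qed

Suppose that $B=0$. Let $W$ be a smooth $\cU$-module with a compatible grading by $\C^N/\Z^N$. Let $\zeta\in\C^{N+1}$, with $\zeta=0$ in case (T). Then
$$\Omega(W,\zeta)=\bigoplus_{\lambda\in\C^N}q^\lambda\ot W_{\lambda+\Z^N},\qquad\partial_a\mapsto\lambda_a,\quad y_i\mapsto\zeta_i,$$
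is a $\cQ$-module. It is irreducible exactly when $W$ is graded-simple. The modules of \cite{BL} arise for the standard cocycles and $c\ne-h^\vee$. There $W$ is the tensor product of the graded module given by a thin covering with a highest weight module for the generators $L(j),A(j)$, the Sugawara operators being added to $L(j)$.

We now show that (\ref{assume}) cannot be dropped. Let $\fG_0$ be the subalgebra of $t_0$-degree zero. By (\ref{vev}), it acts on the lowest energy space of $\FF\ot\Omega$, when there is one, through $\cA$ and the generators $L(0),A(0),g(0)$. These generate an algebra of finite Gelfand--Kirillov dimension.

\begin{proposition}\label{sharp}
In case (E), let $N\ge3$ and $B\ne0$. Let $\cT\ne0$ be a $\fG_0$-module on which $t^rk_a$ acts as zero and $t^rk_0$ acts as $cq^r$, for some action $r\mapsto q^r$ of $\Z^N$. Then $\cT$ has infinite Gelfand--Kirillov dimension.
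\end{proposition}

\proof
We may assume that $B(d_1,d_2)\ne0$. For $m\ge1$, put $P_m=q_3^{-m}(t_3^md_1)$ and $Q_m=q_3^m(t_3^{-m}d_2)$. Then $[P_m,P_l]=[Q_m,Q_l]=0$ and $[P_m,Q_l]=cB(d_1,d_2)(1-\delta_{m,l})$. This matrix has infinite rank. So the image of $U(\fG_0)$ contains Weyl algebras of every rank, and Bernstein's inequality applies.
\qed

\section{Modules with Finite-Dimensional Weight Spaces}

Suppose that the central elements $V^*\subset\cK$ act on a module $M$ by a character $\chi\in V$, and that every vector lies in a finite-dimensional subspace stable under $d_0,\ldots,d_N$. The commutators $[d_i,d_j]$ act as scalars, so they vanish by taking traces. We call $M$ a {\em Harish-Chandra module} if the joint generalized eigenspaces $M_\lambda$ of the $d_i$ are finite-dimensional.

Let $U$ be a finite-dimensional $\C^N/\Z^N$-graded-simple module for the generators $L(0),A(0),g(0)$ of $\cU$. Let the positive modes act by zero, induce to $\cU$, and denote the graded-simple quotient by $W(U)$.

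\begin{theorem}\label{HC}
Let $0\ne\chi\in V$.

(i) There is a nonzero Harish-Chandra module with central character $\chi$ if and only if $\chi$ is a complex multiple of an integer vector and $\iota_\chi H=0$.

(ii) Exclude case (E) with $N=1$. Let $M$ be an irreducible Harish-Chandra module with central character $\chi$. After a change of coordinates, $\chi=cd_0$ and
$$M\cong\FF\ot\Omega(W(U),\zeta).$$
In these coordinates $M$ determines $\zeta$, and determines $U$ up to isomorphism.
\end{theorem}

The conditions in (i) are sufficient. We may assume that $\chi=cd_0$, so that $B=0$. The joint eigenspaces of $L(0)+\deg$ and the $\partial_a$ in $\FF\ot\Omega(W(U),\zeta)$ are finite-dimensional. They are the weight spaces, since in case (T) the operators $\theta(d_a)$ act nilpotently on them and $\theta(d_0)=0$. In particular, the character of this module is that of $\Omega(W(U),\zeta)$ times the character $\prod_{j\ge1}(1-t^j)^{-2N}$ of $\FF$.

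The rest of the proof takes several lemmas. Every nonzero Harish-Chandra module has an irreducible subquotient, so let $M$ be irreducible.

\begin{lemma}\label{bounded}
After a change of coordinates, $\chi=cd_0$, the real parts of the eigenvalues of $d_0$ are bounded above, and $\dim M_\lambda$ is bounded when $\lambda_0$ is fixed.
\end{lemma}

\proof
Let $a\in S(\cK)$ be homogeneous. Since $[a,[a,\fG]]=0$, the vectors killed by a power of $a$ form a submodule. So $a$ is injective or locally nilpotent. The degrees of the injective elements form a monoid $\Sigma\subseteq\Lambda$, and $\dim M_{\lambda+\bs}\ge\dim M_\lambda$ for $\bs\in\Sigma$.

Let $\br\in\Lambda$ satisfy $\pr\chi\br\ne0$. Choose $u,\omega$ with $\pr u\br=0$ and $\pr u\omega=1$, and put $a_m=t^{m\br}\omega$ and $b_m=t^{m\br}u$. On $M$ the only nonzero brackets of these elements are $[b_m,a_{-m}]=m\pr\chi\br$. If a weight vector $v\ne0$ were killed by $a_1$ and $a_{-1}$, the vectors $(b_1b_{-1})^kv$ would be independent and of equal weight. So $a_1$ or $a_{-1}$ is injective.

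Call $\br$ {\em descending} if $a_1$ is injective for some such choice. Then
\begin{equation}\label{grow}
\dim M_{\lambda+2\br}>\dim M_\lambda\quad\text{whenever }M_\lambda\ne0 .
\end{equation}
Indeed, otherwise $a_1^2:M_\lambda\to M_{\lambda+2\br}$ is bijective. Then
$$\tr_{M_\lambda}(a_{-2}b_2)=\tr_{M_{\lambda+2\br}}(b_2a_{-2})=\tr_{M_\lambda}(b_2a_{-2}),$$
although $[b_2,a_{-2}]$ is a nonzero scalar.

By (\ref{grow}), $\Sigma$ contains no negative multiple of a descending vector. So $\Sigma$ generates a proper convex cone, and some real linear form $\ell\ne0$ is nonpositive on $\Sigma$. Every $\br$ with $\ell(\br)<0$ and $\pr\chi\br\ne0$ is then descending. Fix one such vector $\be$. If $\ell(\bs)<\ell(\be)$, then $\bs$ or $\bs-\be$ is descending, so $\bs\in\Sigma$.

Fix a weight $\lambda$ and let $m=\dim M_{\lambda+2\be}$. Suppose that $\br$ is descending and $2m\ell(\br)>\ell(\be)$. Then $2\be-2m\br\in\Sigma$, so $m\ge\dim M_{\lambda+2m\br}>m$, which is absurd. Hence $\chi$ vanishes on all lattice vectors with $|\ell(\br)|<|\ell(\be)|/2m$. If $\ell(\Lambda)$ were dense, these vectors would generate $\Lambda$. So $\ell(\Lambda)$ is discrete, and we can arrange that $\ell(\br)=r_0$.

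Now $\chi=cd_0$, and all $\br$ with $r_0<0$ are descending. Hence $\dim M_{\lambda+(0,s)}\le\dim M_{\lambda-(1,0)}$. Also, if $M_{\lambda+\bs}\ne0$ and $s_0>2k$, then $\dim M_\lambda>k$ by (\ref{grow}). The weights lie in finitely many cosets of $\Lambda$, so the lemma follows.
\qed

This finishes (i) when $N=1$. It also finishes (i) in case (T), where $[d_a,d_b]$ acts as $cB(d_a,d_b)$. From now on we exclude case (E) with $N=1$.

Let $\cT$ be the highest generalized eigenspace of $d_0$. It is an irreducible $\fG_0$-module, and it determines $M$. Below, $u$ and $v$ lie in the span of the $d_a$. Call $s,s+r\in\Z^N$ {\em linked} if some $t^ru\in\fG_0$ has $\pr us\ne0$. Linearly independent vectors are linked, and in case (T) every $s\neq0$ is linked to every vector. So any two nonzero vectors are joined by at most two links.

\begin{lemma}\label{centre}
The elements $t^rk_a$ annihilate $\cT$. There are an action $s\mapsto q^s$ of $\Z^N$ on $\cT$ and a scalar $c'\ne0$ such that $t^sk_0=c'q^s$ for $s\ne0$. Moreover $[t^ru,q^s]=\pr usq^{r+s}$, and $q^s$ commutes with $t^rd_0$ and $t^rg$.
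\end{lemma}

\proof
Let $C$ be the image of $S(\cK\cap\fG_0)$ in $\operatorname{End}\cT$. It is a graded commutative algebra on which $\fG_0$ acts by derivations. By Lemma \ref{bounded} and the first paragraph of its proof, each element of $C_0$ is a scalar plus a nilpotent. Choose a minimal prime $\fp$ of $C$. Both $\fp$ and the nilradical are stable under derivations \cite[3.3.3]{Di}.

Suppose that $t^wk_0\in\fp$ for some $w\ne0$. We have
$$[t^ru,t^sk_0]=\pr ust^{r+s}k_0,\qquad[t^rd_0,t^sk_0]=\sum_ar_at^{r+s}k_a .$$
So $\fp$ contains all $t^sk_0$ with $s\ne0$, and all $t^sk_a$. We now adapt the argument of \cite[Lemma 2.1]{B1}. Put
\begin{equation}\label{XY}
X(r)=t_0^{-1}t^rk_1,\qquad Y(s)=t_0t^{-s}(d_1+s_1d_0).
\end{equation}
Then $Z(r,s)=[Y(s),X(r)]$ equals $t^{r-s}k_0$ modulo the $t^{r-s}k_a$. Let $v_0\in\cT$ be a weight vector which is an eigenvector of $C_0$. For $r_1,s_1>0$,
\begin{align*}
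Y(s)Y(-s)X(r)X(-r)v_0&=\big(Z(r,s)Z(-r,-s)+Z(-r,s)Z(r,-s)\big)v_0\\
&=c^2\delta_{r,s}v_0 .
\end{align*}
So the vectors $X(r)X(-r)v_0$ are independent and of equal weight, a contradiction.

Thus $(t^wk_0)(t^{-w}k_0)$ lies outside $\fp$, and is a unit of $C_0$. It follows that $C$ is a Laurent polynomial ring over $C_0$ in $N$ variables. Then $C_0$ acts faithfully on a finite sum of weight spaces, so it is finite-dimensional. The nilradical of $C$ is therefore nilpotent, and it maps $\cT$ into a proper submodule. So it is zero, and $C=\C[q_1^{\pm1},\ldots,q_N^{\pm1}]$. Write $t^sk_0=\gamma(s)q^s$, where $\gamma(s)\ne0$.

A derivation of $C$ of degree $r$ has the form $q^s\mapsto\ell(s)q^{r+s}$ with $\ell$ additive. The square of $\operatorname{ad}(t^rd_0)$ kills $t^sk_0$. So for this derivation $\ell(s)\ell(r+s)=0$ for all $s$, and $\ell=0$. Hence all $t^sk_a$ act as zero.

For $\operatorname{ad}(t^ru)$ with $u\ne0$ integral, we get $\gamma(s)\ell(s)=\pr us\gamma(r+s)$. So $\ell$ is a multiple of $\pr u\cdot$, and $\gamma(r+s)=\varepsilon(r)\gamma(s)$ whenever $\pr us\ne0$. Taking $s$ generic shows that $\varepsilon(r)$ is independent of $u$ and multiplicative in $r$. After rescaling the $q^s$ we have $\varepsilon=1$. Then $\gamma$ takes equal values on linked vectors.
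\qed

We will use the following principle, which is close to the ideas of \cite{BZ}. Suppose that $X(r)$ and $Y(s)$ have degrees $\mathbf a+(0,r)$ and $\mathbf b-(0,s)$, where $b_0=-a_0>0$ and $r,s\in\Z^N$. On a weight space $\cT_\lambda$,
\begin{equation}\label{rank}
q^s[Y(s),X(r)]q^{-r}=\big(q^sY(s)\big)\big(X(r)q^{-r}\big).
\end{equation}
The right side factors through the finite-dimensional space $M_{\lambda+\mathbf a}$. So each entry of the left side, viewed as a matrix indexed by $(r,s)$, has finite rank. For (\ref{XY}) this matrix is $c'+(c-c')\delta_{r,s}$. Hence $c'=c$.

Using the $q^s$, write $\cT=\bigoplus_{\lambda\in\C^N}q^\lambda\ot U_{\lambda+\Z^N}$, where $U$ is finite-dimensional. Define operators on $U$ by
$$t^ru=q^r\big(\pr u\lambda+J(r,u)\big),\qquad t^rd_0=q^re(r),\qquad t^wg=q^wI(w,g).$$
The $e(r)$ commute with each other and with the $I(w,g)$. The other relations are
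\begin{align}
[J(r,u),J(s,v)]&=J(r+s,\pr usv-\pr vru)-\pr usJ(s,v)\notag\\
&\quad+\pr vrJ(r,u)+cB(u,v),\label{JJ}\\
[J(r,u),e(w)]&=\pr uw\big(e(r+w)-e(w)\big),\label{Je}\\
[J(r,u),I(w,g)]&=\pr uw\big(I(r+w,g)-I(w,g)\big),\label{JI}\\
[I(w,g),I(w',g')]&=I(w+w',[g,g']).\label{II}
\end{align}
The last term of (\ref{JJ}) is present only when $r$, $s$ and $r+s$ are nonzero.

These operators and the identity span a Lie algebra $\mathfrak j$, over which $U$ is graded-simple. The socle of $U$ is stable under the dual of the finite group $\Gamma/\Z^N$, so it is graded. Hence $U$ is semisimple. Therefore $\mathfrak j$ is reductive, and its abelian ideals are central. In particular each $e(w)$ is central, and so is a scalar. By (\ref{Je}), it has the same value $e$ for all $w\ne0$. In case (T), $e(0)=e$ as well.

\begin{lemma}\label{Bzero}
$B=0$.
\end{lemma}

\proof
We are in case (E). Let $\psi(r,u)$ be the normalized trace of $J(r,u)$ on a nonzero graded component of $U$. If $N\ge3$, take traces in (\ref{JJ}) with $s=r\ne0$. This shows that $B$ vanishes on every rational hyperplane, so $B=0$.

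Let $N=2$. Put $b=B(d_1,d_2)$, $r^\perp=r_1d_2-r_2d_1$ and $\psi(r)=\psi(r,r^\perp)$. By (\ref{JJ}), $\psi(r+s)+cb=\psi(r)+\psi(s)$ for independent $r,s$. Inserting a generic third vector shows that $\psi(w)-cb$ agrees with a linear function for $w\ne0$. Apply (\ref{rank}) to
$$Y(s)=t_0t^{-s}(d_1+s_1d_0),\qquad X(r)=t_0^{-1}t^r(d_2+r_2d_0).$$
The bracket is zero for $r=s$. For $w=r-s\ne0$, the normalized trace of (\ref{rank}) is
$$\pr{w^\perp}{\lambda-r}+\psi(w)+(w_1r_2-w_2s_1)e-\mu cw_1w_2+cb.$$
So for all $r,s$ the trace is a polynomial in $(r,s)$ minus $2cb\,\delta_{r,s}$. Finite rank forces $b=0$.
\qed

This completes the proof of (i).

\begin{lemma}\label{currents}
The operator $I(w,g)$ does not depend on $w$.
\end{lemma}

\proof
Since $\fg=[\fg,\fg]$, each homogeneous $g\in\fg^{\sigma_0}$ is a sum of brackets $[g',g'']$ with $g'\in\fg_{\mathbf b}$, $g''\in\fg_{\mathbf a}$ and $b_0=-a_0>0$. Apply (\ref{rank}) to $t^{\mathbf b}t^{-s}g'$ and $t^{\mathbf a}t^rg''$. The $\cK$-component of the bracket contributes a constant. So the translates of $I(\cdot,g)$ span a finite-dimensional space, and
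$$I(w,g)=\sum_\alpha\alpha^wP_\alpha(w)$$
for finitely many $\alpha\in(\C^\times)^N$ and nonzero polynomials $P_\alpha$. By (\ref{JI}),
$$[J(r,u),P_\alpha(w)]=\pr uw\big(\alpha^rP_\alpha(r+w)-P_\alpha(w)\big).$$
Comparing degrees gives $\alpha^r=1$ for all $r$. So $I(\cdot,g)$ is a polynomial.

Let $k$ be the largest degree of these polynomials, and let $I_k(w,g)$ be their parts of degree $k$. Suppose that $k\ge1$. By (\ref{JI}) and (\ref{II}),
$$[J(r,u),I_k(w,g)]=\pr uw\,\nabla_rI_k(w,g),\qquad[I_k(w,g),I(w',g')]=I_k(w,[g,g']),$$
where $\nabla_r$ is the derivative in the direction $r$. So the coefficients of the $I_k$ span an abelian ideal of $\mathfrak j$, which is central. Then $\nabla_rI_k=0$ for all $r$, a contradiction.
\qed

We can now prove (ii). The $J(r,u)$ span an ideal of $\mathfrak j$, so they act semisimply on $U$. The $J(0,u)$ are central and nilpotent, so they vanish. We use the known irreducible modules with finite-dimensional weight spaces and compatible actions of functions and vector fields on an $N$-torus. In our notation, they have
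$$J(r,u)=\sum_au_a\zeta_a+\sum_{a,b}r_bu_aE_{ba}\qquad(r\ne0).$$
For all vector fields, $\zeta_a=0$ and the $E_{ba}$ give a representation of $\mathfrak{gl}_N$ \cite{E}. For divergence zero vector fields with $N\ge2$, the $\zeta_a$ are scalars and the representation is of $\mathfrak{sl}_N$ \cite{BT}.

Apply this to each simple summand of each graded component of $U$. The operators $2J(r,u)-J(2r,u)$ are central in $\mathfrak j$. So they are scalars, and all summands have the same $\zeta_a$.

Now compare with (\ref{vev}). Let $g(0)$ act on $U$ as $I(w,g)$, and let $E_{ba}(0)$ act as $E_{ba}-\nu c\delta_{a,b}$. Choose the scalar $L(0)$ to match $e$. In case (E), choose $\zeta_0$ to match $e(0)$. Then $\cT$ is isomorphic to the highest $d_0$-eigenspace of $\FF\ot\Omega(W(U),\zeta)$. This module is irreducible by Theorem \ref{irr}, so it is isomorphic to $M$. The uniqueness of $U$ and $\zeta$ follows from the last assertion of that theorem.
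\qed

\noindent{\bf Remark.} Part (i) stays true if weights are also taken with respect to a toral subalgebra $\mathfrak h\subseteq\fg_{\mathbf 0}$. Indeed, each $\mathfrak h$-weight space is then a Harish-Chandra module for the algebra with $\fg=0$.

\section{Example: EALAs of Small Nullity}

Let $\fG=\fg_E(\sigma,\tau)$, with $\fg$ and $\sigma$ arbitrary.

In nullity $2$ we have $H=0$. So Harish-Chandra modules exist at every nonzero level, for all $\mu$ and $\kappa$. In particular, the modules of \cite[\S6]{BL} for EALAs of Clifford type deform to every $\kappa$ and remain irreducible.

In nullity $3$ we have $H=b\,k_0\wedge k_1\wedge k_2$. If $b\ne0$, there is no Harish-Chandra module with nonzero central character. Irreducible lowest energy modules still exist. Let $y_1$ and $y_2$ act on $\C[y]$ as $2cb\,\partial/\partial y$ and $y$, and let $y_0$ be a scalar. By Theorem \ref{irr},
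$$\FF\ot\C[y]\ot\bigoplus_\lambda q^\lambda\ot W(U)_{\lambda+\Z^2}$$
is an irreducible weight module of level $c$.

In nullity $4$ we have $H=\iota_v(k_0\wedge k_1\wedge k_2\wedge k_3)$ for some $v\in V$. If $v\ne0$, the condition $\iota_\chi H=0$ says that $\chi\in\C v$. For $v=d_0$, the nonzero central characters of Harish-Chandra modules are exactly the nonzero multiples of $d_0$. For $v=d_0+\sqrt2\,d_1$, there are none.

\appendix
\section{Appendix}

We prove Proposition \ref{normal}. The main step is to replace a cocycle by one that depends polynomially on the degrees of its arguments. The method is an elementary form of the diagonal filtration of Gelfand and Fuks \cite{F}; for algebraic versions of their theory see \cite{BD,HK}. In this appendix, plain letters $r,s,h,w$ denote elements of $V^*$.

We will often use exactness of the Koszul complex in the following form.
\begin{itemize}
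\item[(K)] Let $\omega(w)$ be a polynomial with values in $\bigwedge^pV^*$, possibly with polynomial parameters, and suppose that $w\wedge\omega=0$. If $p<n$ or $\omega(0)=0$, then $\omega=w\wedge\omega'$ with $\omega'$ polynomial.
\end{itemize}

\subsection{Polynomial representatives}

Let $\Lambda_k$ be the lattice of $(r_1,\ldots,r_k)\in\Lambda^k$ with sum zero. A $k$-linear form of degree zero on spaces $\cR\ot P_i$, with $\dim P_i<\infty$, is a vector-valued function on $\Lambda_k$. The group algebra of $\Lambda_k$ acts on such functions by translations. It is the coordinate ring of $\mathbb T^k/\mathbb T$, where $\mathbb T=(\C^\times)^n$. The {\em support} of a function is the zero set of its annihilator. Let $\Delta_{ij}$ be the set where the $i$th and $j$th points coincide.

A {\em polynomial product} is a bilinear map $(t^rp)\cdot(t^sy)=t^{r+s}m_{r,s}(p\ot y)$, with $m_{r,s}$ polynomial in $r$ and $s$. We call it {\em full} if, for every $w\in V^*$, the images of the maps $m_{h,w-h}$ with $h\in\Lambda$ span the target. We need four facts.
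\begin{itemize}
\item[(S1)] A function is polynomial exactly when it is supported where all the points coincide. Multiplying by a polynomial does not enlarge the support.
\item[(S2)] A function supported on a union of two closed sets is a sum of functions supported on each.
\item[(S3)] Substitute a polynomial product for one argument of a form. The new support lies in the set obtained from the old one by doubling the corresponding point.
\item[(S4)] If this product is full, the old support lies in the closure of the image of the new one under forgetting the point of the first factor.
\end{itemize}
Facts (S1) and (S3) follow by taking finite differences. For (S2), the Artin--Rees lemma gives $I_1^l\cap I_2^m\subseteq I_1^mI_2^m$ for large $l$. A functional vanishing on an intersection of two subspaces is a sum of functionals vanishing on each. For (S4), the Nullstellensatz gives a finite expression
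$$t^wy=\sum_\alpha(t^{h_\alpha}p_\alpha)\cdot\big(t^{w-h_\alpha}\varsigma_\alpha(w)y\big)$$
with polynomial matrices $\varsigma_\alpha(w)$. So the old form is a polynomial combination of restrictions of the new one to cosets of a sublattice.

Take a skew polynomial product $[\,,]$ on $\cR\ot P$, and a polynomial product $(\cR\ot P)\times(\cR\ot Q)\to\cR\ot Q$. For a degree zero form $\Phi(X,Y,Z)$, skew in $X$ and $Y$, the {\em cocycle identity} is
\begin{equation}\label{cocycle}
\sum_{\rm cyc}\big(\Phi([X_1,X_2],X_3,Z)+\Phi(X_1,X_2,X_3\cdot Z)\big)=0 ,
\end{equation}
where the sum is over cyclic permutations of $1,2,3$. We write $\equiv$ for equality modulo polynomials.

\begin{lemma}\label{local}
Suppose that both products are full and that $\Phi$ satisfies (\ref{cocycle}). Then there is a bilinear form $b$ of degree zero with
$$\Phi(X,Y,Z)\equiv b([X,Y],Z)-b(X,Y\cdot Z)+b(Y,X\cdot Z).$$
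If the two products coincide and $\Phi$ is alternating, we can arrange that $b+b^t\equiv0$, where $b^t(X,Y)=b(Y,X)$.
\end{lemma}

\proof
By (S3), each of the six terms of (\ref{cocycle}) is supported on its own diagonal. So $\Phi(X_1,X_2,X_3\cdot Z)$ is supported on the intersection of $\Delta_{34}$ with the union of the other five diagonals. By (S4), $\Phi$ is supported on $\Delta_{12}\cup\Delta_{13}\cup\Delta_{23}$. By (S2) and skew-symmetrization,
$$\Phi(X,Y,Z)=\Psi_0(X,Y,Z)+\Psi_1(X,Y,Z)-\Psi_1(Y,X,Z),$$
where $\Psi_0$ is skew in $X,Y$ and supported on $\Delta_{12}$, and $\Psi_1$ is supported on $\Delta_{23}$.

Substitute this in (\ref{cocycle}). Each resulting term is supported on the set defined by a partition of the four points into two blocks of coinciding points. Two different such sets meet only where all four points coincide. So the sum of the terms belonging to each partition is polynomial. For the partition $12|34$ this says
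\begin{equation}\label{pair}
\Psi_0(X_1,X_2,X_3\cdot Z)+\Psi_1([X_1,X_2],X_3,Z)\equiv0 .
\end{equation}
Write $Z=\sum Y_\alpha\cdot Z_\alpha$ as in the proof of (S4), and put $b(X,Z)=-\sum\Psi_1(X,Y_\alpha,Z_\alpha)$. Then $\Psi_0(X,Y,Z)\equiv b([X,Y],Z)$. Now (\ref{pair}) and (S4) give $\Psi_1(X,Y,Z)\equiv-b(X,Y\cdot Z)$. This proves the first claim.

If $\Phi$ is alternating, we can take $\Psi_1(X,Y,Z)=\Psi_0(Y,Z,X)$. Then $(b+b^t)(X,[Y,Z])\equiv0$, and (S4) applies once more.
\qed

\subsection{Case (T)}

Choose $u\in V$ with $\pr uw\ne0$ for all nonzero $w\in\Lambda$. The component of $\tau$ of degree $w$ satisfies $\pr uw\tau_w=\delta(\iota_u\tau_w)$. Subtracting the coboundary of the locally finite sum $\sum_{w\ne0}\iota_u\tau_w/\pr uw$, we may assume that $\tau$ has degree zero.

The bracket of $\cD$ is full, since $m_{h,w-h}(u\ot u)=\pr u{w-2h}u$. So is its action on the graded dual of the $2$-forms: if $\pr uw\omega=h\wedge\iota_u\omega$ for all $h$ and $u$, then $\omega=0$. Lemma \ref{local} therefore gives $\dd\tau=\delta\beta+F$, where $\beta$ takes values in $2$-forms and $F$ is polynomial.

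The three terms of $\delta(\dd\beta)=-\dd F$ are supported on different diagonals, so each is polynomial. By (S4), $\dd\beta$ is polynomial. By (K), we may subtract a polynomial from $\beta$ and assume that $\dd\beta=0$.

We can also assume that $\beta(V)=0$. For $n=2$, subtract the polynomial cochain $t^ru\mapsto t^r\beta(u)$. For $n\ge3$, (K) shows that $F$ vanishes on pairs of opposite degrees. So do $\dd\tau(X,Y)$ and $X\cdot\beta(Y)=\dd\iota_X\beta(Y)$. Hence $\beta$ kills the brackets of such pairs, and these span $V$.

Thus $\beta$ takes values in exact forms. After changing $\tau$ by a coboundary, $\dd\tau=F$. By (K), $F=\dd F'$ for a skew polynomial cochain $F'$ with values in $1$-forms, and $\delta F'$ takes values in exact forms. So $F'$ defines a $\cK$-valued cocycle, and $\tau-F'$ takes values in the trivial module $V^*$. This difference is a coboundary, because $H^2(\cD,\C)=0$ for $n\ge2$ \cite{RSS}.

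Finally, $F'$ is a bidifferential operator, so it extends to a continuous cocycle on smooth vector fields of the compact torus. For $n\ge2$, Billig and Neeb proved that the second continuous cohomology with values in $1$-forms modulo exact forms is spanned by $\tau_1$, $\tau_2$ and the $\eta_H$ (\cite{BN}; see also \cite[\S1]{B1}). So $F'=\mu\tau_1+\nu\tau_2+\eta_H+\delta\beta'$ with $\beta'$ continuous. We may replace $\beta'$ by its Fourier component of degree zero, which maps $\cD$ to $\cK$.
\qed

\subsection{Case (E) with $n\ge3$}

The alternating form $\phi(X,Y,Z)=\pr Z{\tau(X,Y)}$ on $\cS'$ satisfies (\ref{cocycle}) and determines $\tau$. Put
$$\partial b(X_1,X_2,X_3)=\sum_{\rm cyc}b([X_1,X_2],X_3).$$
For skew $b$ of degree zero, this form corresponds to a coboundary.

\medskip\noindent{\em Step 1: passage to bivectors.}
As in the construction of the central extension of $\cS'$ (see \cite{JRV}), define a bracket on $\cR\ot\bigwedge^2V$ by
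$$[t^r\pi,t^s\pi']=t^{r+s}\iota_r\pi\wedge\iota_s\pi'.$$
The map $\varpi(t^r\pi)=t^r\iota_r\pi$ is a homomorphism onto $\cS'$. The bracket is full. Indeed, if a $2$-form kills all $\iota_h\pi\wedge\iota_{w-h}\pi'$, the leading terms in $h$ show that it vanishes on every hyperplane, and so it is zero. Lemma \ref{local} gives $\phi\circ\varpi=\partial b+F$, where $F$ and $\Xi=b+b^t$ are polynomial.

View $b$ as a function of $r$ with values in $\bigwedge^2V^*\ot\bigwedge^2V^*$. Let $\dd'$ and $\dd''$ denote $r\wedge$ on the two factors. Take $X_3=t^r\iota_r\vartheta$ with $\vartheta\in\bigwedge^3V$. Then $\varpi X_3=0$ and all brackets with $X_3$ vanish, so $b([X_1,X_2],X_3)\equiv0$. By (S4), $\dd''b$ is polynomial. By (K), we may assume that $\dd''b=0$. Then $\dd'\dd''\Xi=0$.

Let $\Xi_k$ be the homogeneous part of $\Xi$ of degree $k\ge1$. Repeated use of (K) gives polynomials $\gamma,\gamma_1,\gamma_2,\gamma_3$ with
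$$\dd''\Xi_k=\dd'\gamma,\qquad\dd''\gamma=\dd'\gamma_1,\qquad\gamma_1=\dd''\gamma_2,\qquad\gamma-\dd'\gamma_2=\dd''\gamma_3 .$$
For the third equation, note that $\dd'$ is injective on $0$-forms, so $\dd''\gamma_1=0$. It follows that $\dd''(\Xi_k-\dd'\gamma_3)=0$. Hence $\Xi=S+\Xi'+\Xi''$, where $S$ is constant and $\dd'\Xi'=\dd''\Xi''=0$. Subtracting $\frac12(\Xi''+(\Xi')^t)$ from $b$, we get
$$\dd''b=0,\qquad b+b^t=S .$$
The form $S$ is symmetric, and $\dd'\dd''S=0$ says that it vanishes on the bivectors of each hyperplane. In particular $S(u\wedge v,u\wedge v)=0$. By polarization, $S\in\bigwedge^4V^*$. Also $r\wedge S=0$ for all $r$.

\medskip\noindent{\em Step 2: return to vectors.}
Let $Z_p$ be the variety of tuples $(r_i,u_i)_{i\le p}$ in $V^*\times V$ with $\sum r_i=0$ and $\pr{u_i}{r_i}=0$. The part $Z_p^\circ$ where all $r_i\ne0$ is smooth and irreducible. For $p=3,4$, its complement has dimension at most $\dim Z_p^\circ-(n-1)$. So $Z_3$ and $Z_4$ are irreducible complete intersections, and they are normal by Serre's criterion.

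Since $\dd''b=0$, the polynomial $F$ depends only on the $r_i$ and on $u_i=\iota_{r_i}\pi_i$, when all $r_i\ne0$. It therefore defines a regular function $f$ on $Z_3^\circ$, which extends to $Z_3$.

Evaluate the left side of (\ref{cocycle}) on $\partial b$, for arguments $X_1,\ldots,X_4$ of generic degrees. The six terms of type $b([\,,],[\,,])$ add up to $3S(u_1,u_2,u_3,u_4)$. The other twelve form four groups, which are permuted by the symmetric group. One group is $b(\mathrm{Jac},X_4)$, where
$$\mathrm{Jac}=\sum_{\rm cyc}[[X_1,X_2],X_3]=-t^{-r_4}\iota_{r_4}(u_1\wedge u_2\wedge u_3).$$
We have $b(X_4,\mathrm{Jac})=0$ and $r_4\wedge S=0$. So this group equals $S(\mathrm{Jac},X_4)=-S(u_1,u_2,u_3,u_4)$. The total is $(3-4)S(u_1,u_2,u_3,u_4)$.

Consequently the left side of (\ref{cocycle}) for $f$ equals $S(u_1,u_2,u_3,u_4)$ on all of $Z_4$. Setting all $r_i=0$ gives $S=0$. So $b$ descends to a skew form on $\cS'$, and $\phi=\partial b+f$, where $f$ satisfies (\ref{cocycle}) on $Z_4$.

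\medskip\noindent{\em Step 3: polynomial cocycles.}
We may assume that $f$ is homogeneous of degree $k$ in the $r_i$. If $k=0$, then $f$ is a constant $3$-form $H$, which corresponds to $\eta^\circ_H$. Let $k\ge1$.

For $\pr uh=0$, let $A\in\mathfrak{sl}(V)$ act by $r\mapsto\pr urh$ and $v\mapsto-\pr vhu$. Such elements span $\mathfrak{sl}(V)$. Put $Y=(\varepsilon h,u)$. Deform a point of $Z_p^\circ$ to pairs $X_i=(r_i,u_i)$ with $\pr{u_i}{r_i}=0$ and $\sum r_i=-\varepsilon h$. Then
$$[Y,X_i]=\big(r_i+\varepsilon h,\ \pr u{r_i}u_i-\varepsilon\pr{u_i}hu\big),\qquad\sum_i\pr u{r_i}=0.$$
So every regular function $\varphi$ on $Z_p$, multilinear in the $u_i$, satisfies
\begin{equation}\label{soft}
\sum_i\varphi(X_1,\ldots,[Y,X_i],\ldots,X_p)=\varepsilon A\varphi+O(\varepsilon^2).
\end{equation}
The cocycle identity for $f$ reads
\begin{equation}\label{cartan}
\sum_if(\ldots,[Y,X_i],\ldots)=\sum_{\rm cyc}f([X_1,X_2],X_3,Y).
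\end{equation}

Taking $h=0$ shows that $\varphi=f(\cdot,\cdot,(0,u))$ is a $2$-cocycle on $Z_2$. For this $\varphi$, the left side of (\ref{soft}) equals $\varphi(Y,[X_1,X_2])$ for every $Y$ as above. This is $O(\varepsilon^2)$, since $k\ge1$ and the vector part of $[X_1,X_2]$ is $-\varepsilon\iota_h(u_1\wedge u_2)$. So $\varphi$ is invariant under $SL(V)$. An element acting by a scalar $\lambda$ on $r^\perp$ multiplies the value of $\varphi$ at $r$ by $\lambda^{2+k(n-1)}$. Hence $\varphi=0$.

Thus $f(\cdot,\cdot,Y)$ vanishes at $\varepsilon=0$. Its derivative there is a well-defined skew form $b_A$ on $Z_2^\circ$. By (\ref{soft}) and (\ref{cartan}), $Af=\partial b_A$. The polynomial cocycles of degree $k$ form a finite-dimensional $\mathfrak{sl}(V)$-module. By complete reducibility, $f$ is cohomologous to an invariant one.

Invariants of $SL(V)$ are generated by pairings and determinants. The $r_i$ span a space of dimension less than $n$, so their determinants vanish. The only trilinear invariants of positive degree are therefore the multiples of $\pr{u_1}{r_2}\pr{u_2}{r_3}\pr{u_3}{r_1}$. This is the form attached to $\tau_1$.
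\qed

\subsection{Case (E) with $n=2$}

Write $\phi(r_1,r_2,r_3)=\pr{X_{r_3}}{\tau(X_{r_1},X_{r_2})}$, where $X_0=0$. The product $\det(r,s)$ fails to be full at $w=0$, so Lemma \ref{local} has to be modified.

\medskip\noindent{\em Step 1: the support.}
Let $R$ be the ring of polynomial functions on $\Lambda_3$, and let $\mathfrak m$ be the ideal of the origin. Let $G_{ij}$ be the space of functions supported on $\Delta_{ij}$, and let $G$ be the sum of the three $G_{ij}$. The first step of the proof of Lemma \ref{local} shows that $\det(h,r_3)\phi\in G$ for all $h$. By symmetry, $\mathfrak m\phi\subseteq G$.

Now $G/R=\bigoplus G_{ij}/R$, and $G_{ij}/R$ is free over the polynomial ring in the two coordinates of $r_i$. Hence $\operatorname{Ext}^1_R(R/\mathfrak m,G)=0$. So there is $\phi'\in G$ with $\mathfrak m(\phi-\phi')=0$. Then $\phi=\phi'$ away from the origin, and alternating shows that $\phi\in G$.

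\medskip\noindent{\em Step 2: a polynomial representative.}
We can now write $\phi=\sum_{\rm cyc}\Psi(r_1+r_2;r_1-r_2)$. Here $\Psi(w;a)$ is an odd polynomial in $a$ of bounded degree, whose coefficients are functions of $w$. The derivation of (\ref{pair}) from this decomposition did not use fullness. It shows that
\begin{equation}\label{pairtwo}
\det(a',w)\Psi(w;a)-\det(a,w)\Psi(-w;a')
\end{equation}
is a polynomial, which clearly vanishes at $w=0$.

A function on $\Z^2\setminus0$ is polynomial if its products with a power of $w_0$ and with a power of $w_1$ are both polynomial. So the terms of $\Psi$ of degree at least $3$ in $a$ are polynomial for $w\ne0$. Let $\Psi^{(1)}$ be the linear term. Put $a=w$ in the part of (\ref{pairtwo}) that is bilinear in $a,a'$. The result is $\det(a',w)\Psi^{(1)}(w;w)$, and it vanishes to second order at $w=0$. Hence, for $w\ne0$, $\Psi^{(1)}(w;w)$ is a polynomial without constant term. It follows that
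$$\Psi(w;a)\equiv b(w)\det(a,w)\qquad(w\ne0)$$
for some function $b$. By (\ref{pairtwo}), the even part of $b$ is polynomial. The odd part contributes a coboundary. So we may assume that $\phi$ agrees, on nonzero arguments, with a polynomial cocycle $f$.

\medskip\noindent{\em Step 3: polynomial cocycles.}
Let $f$ be homogeneous of degree $k$. If $k\le2$, the only alternating possibilities are the multiples of $\det(r_1,r_2)$. This form corresponds to $\tau_0$.

Let $k\ge3$, and use (\ref{cartan}) with $Y=X_{\varepsilon h}$. The left side is $\varepsilon^2Af+O(\varepsilon^3)$, where $Ar=\det(h,r)h$. Suppose that $f(\cdot,\cdot,\varepsilon h)$ had leading term $\varepsilon^j\varphi$ with $j\le1$. Then $\varphi(r_1)+\varphi(r_2)+\varphi(r_3)=0$ on $\Lambda_3$, so $\varphi$ would be linear. But its degree is $k-j\ge2$. Hence $f(\cdot,\cdot,\varepsilon h)=O(\varepsilon^2)$, and $Af$ is a coboundary. As before, we may assume that $f$ is $SL_2$-invariant. So it is a multiple of $\det(r_1,r_2)^m$ with $m$ odd.

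Let $e_1,e_2,e_3$ be the determinants $\det(r_1,r_2)$, $\det(r_2,r_3)$, $\det(r_3,r_1)$ in (\ref{cocycle}). These are independent variables, and the identity becomes
$$\sum_{\rm cyc}\big(e_1(e_2-e_3)^m+(e_2-e_3)e_1^m\big)=0 .$$
At $(1,2,3)$ it says that $2^{m+2}=3^m+5$, which fails for $m\ge5$. The remaining value $m=3$ corresponds to $\tau_1$.
\qed

\end{document}
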